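# Exchange-symmetric coherence is necessary and sufficient to detect magnetic field direction in an avian-inspired quantum magnetic sensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A radical-pair compass with unital dynamics needs an initial state that is not maximally mixed. Le and Olaya-Castro proved this and conjectured that, for a three-radical sensor in a collisional environment, such basis-independent coherence is also sufficient. Here we determine exactly which states of that sensor detect field direction. At its stated parameters, a state is insensitive if and only if it becomes maximally mixed when symmetrised over the two recombining radicals. The conjecture therefore fails in general, but holds for all product states and for all states with more than half a bit of coherence. This threshold is sharp. If the couplings are allowed to differ, coherence is necessary and sufficient for almost every sensor. We also find the least coherence with which a unital sensor can produce a given yield anisotropy. All results are analytical.

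## I. Introduction

The radical-pair mechanism converts the direction of a weak magnetic field into a chemical yield, and is a leading candidate for the compass of migratory birds [1,2]. Deciding whether a property of the spin state is a resource for this task raises three questions. Is it necessary, is it sufficient, and how much of it does a given signal require?

Earlier work gives partial answers. Hogben, Biskup and Hore showed that initial entanglement is neither necessary nor sufficient [3]. Cai and Plenio related sensitivity to global electron-nuclear coherence [4], and Kominis related it to singlet-triplet coherence [5]. Smith and co-workers studied coherence measures numerically in large and in driven radical pairs [6,7]. For a solvable model, Aiello and co-workers identified a population imbalance that is necessary, though not sufficient, for the low-field effect [8].

The closest work is that of Le and Olaya-Castro [9], who placed a three-radical sensor [10] in a collisional environment. They proved that basis-independent coherence is necessary for sensing, and that three commutators must be nonzero. Their Conjecture 1 states that the commutator conditions are sufficient. Their Conjecture 2 states that, at their parameters, every state other than the maximally mixed one gives a nontrivial sensor. To our knowledge, both have remained open.

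Here we settle both conjectures by finding the exact criterion for sensing, and we answer all three questions above for basis-independent coherence. Symmetry is a known obstruction to observability in spin systems [11]. Our main task is to prove that one exchange symmetry is the *only* obstruction in this sensor. To do so at prescribed parameter values we use transcendence theory, which has served similar purposes in circuit complexity [12] and state tomography [13].

## II. Results

### A. Sensor model and performance measures

The sensor of Ref. [9] consists of spin-1/2 radicals $A,B,C$. Let $F_{\alpha\beta}$ swap two of them, and let $\mathbf n$ be the field direction. The radicals have Hamiltonian

$$H=-\sum_{\alpha<\beta}J_{\alpha\beta}F_{\alpha\beta}+b\,\mathbf n\cdot\sum_\alpha\mathbf S^\alpha .$$

For a time $\tau_{se}$, each radical also couples to a fresh, maximally mixed qubit $\mathcal E_\alpha$ through

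$$\tfrac12J_{se}(1-\sigma_z)^\alpha\otimes(1-\sigma_x)^{\mathcal E_\alpha}.$$

A time $\tau_{ee}$ without collisions follows, and the cycle repeats. The radicals decay at a spin-independent rate $k$. The *reference sensor* has the values in Table I of Ref. [9], which we take as exact:

$$J_{\alpha\beta}=1,\quad b=0.215,\quad k=0.0245,\quad J_{se}=\pi/2,\quad \tau_{se}=\tau_{ee}=1 .$$

Let $\Lambda_{t,\mathbf n}$ be the evolution without decay, and let $P=(1-F_{AB})/2$ be the singlet projector. The yield and its anisotropy are

$$\varphi_\rho(\mathbf n)=k\int_0^\infty e^{-kt}\operatorname{tr}[P\Lambda_{t,\mathbf n}(\rho)]\,dt,\qquad \Delta(\rho)=\max_{\mathbf n}\varphi_\rho-\min_{\mathbf n}\varphi_\rho. \tag{1}$$

We call $\rho$ *blind* if $\Delta(\rho)=0$. In dimension $d$, the basis-independent coherence, or relative entropy of purity [14], is $C(\rho)=\log_2d-S(\rho)$.

### B. Exchange-symmetric coherence is necessary and sufficient for magnetic sensing

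Define $\rho_{\rm sym}=(\rho+F_{AB}\rho F_{AB})/2$.

**Theorem 1.** *For the reference sensor,*

$$\Delta(\rho)>0\quad\Longleftrightarrow\quad C(\rho_{\rm sym})>0 .$$

*More strongly, fix any open arc of any meridian of field directions. Then $\varphi_\rho-\varphi_{\rho'}$ is constant on that arc if and only if $\rho_{\rm sym}=\rho'_{\rm sym}$.*

The angular variation of the yield thus determines all 39 real parameters of $\rho_{\rm sym}$. The proof, in the Methods, shows that the transitions during a collision have independent angular signatures, and that later collisions cannot cancel them.

**Corollary 1.** *For the reference sensor:*

1. *The blind states form a convex set of dimension 24.*
2. *The only blind product state is $\mathbb 1/8$. The same holds among states that commute with $F_{AB}$.*
3. *Every state with $C(\rho)>1/2$ detects field direction, and there is a blind state with $C(\rho)=1/2$.*

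*Proof.* By Theorem 1, $\rho$ is blind exactly when $X=\rho-\mathbb 1/8$ anticommutes with $F_{AB}$. The eigenspaces of $F_{AB}$ have dimensions 6 and 2, so such an $X$ is specified by a complex $6\times2$ block. This gives item 1.

For a blind product state with Bloch vectors $\mathbf a_\alpha$, the one-spin terms give $\mathbf a_C=0$ and $\mathbf a_B=-\mathbf a_A$. The two-spin term then gives $\mathbf a_A\otimes\mathbf a_A=0$. For a state commuting with $F_{AB}$ we have $\rho=\rho_{\rm sym}$. This gives item 2.

A blind $X$ has spectrum $\{\pm s_1,\pm s_2,0,0,0,0\}$ with $0\le s_i\le1/8$. By concavity, $S(\rho)\ge5/2$. Equality holds for

$$\rho_*=\frac{\mathbb 1}{8}+\frac{\sigma_z^A-\sigma_z^B}{16}.\qquad\square$$

The separable state $\rho_*$ refutes Conjecture 2. It satisfies the three commutator conditions by Proposition 1 of Ref. [9], so it also refutes Conjecture 1. The numerical study in Ref. [9] used product states, and item 2 proves Conjecture 2 under that restriction.

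### C. Basis-independent coherence is sufficient for almost every sensor

We now allow arbitrary $J_{\alpha\beta}$ and $b$, arbitrary positive $k,\tau_{se},\tau_{ee}$, and arbitrary collision Hamiltonians $\sum_{ij}g^\alpha_{ij}\sigma_i^\alpha\otimes\sigma_j^{\mathcal E_\alpha}$ with $i,j\in\{0,x,y,z\}$. The environment qubits remain maximally mixed.

**Theorem 2.** *Outside a closed set of parameters of measure zero, the sensor satisfies $\Delta(\rho)>0\Leftrightarrow C(\rho)>0$ for all states $\rho$ simultaneously.*

### D. The coherence needed for a given anisotropy

The next result applies to any finite-dimensional sensor with yield (1) and unital channels $\Lambda_{t,\mathbf n}$. The state may include nuclei or other environment spins. Let $h_2$ be the binary entropy.

**Theorem 3.** *Every such sensor satisfies*

$$C(\rho)\ \ge\ 2-2h_2\!\left(\frac{1+\Delta(\rho)}2\right)\ \ge\ \frac{\Delta(\rho)^2}{\ln2}. \tag{2}$$

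*The first bound is the best possible at every value of $\Delta$ in $[0,1)$.*

This is the sharp quantitative form of the necessity result of Ref. [9].

For the sensors of Theorem 2, $\Delta$ is a norm of $X=\rho-\mathbb 1/8$. Also $C(\rho)\le\log_2(8\operatorname{tr}\rho^2)\le8\operatorname{tr}X^2/\ln2$. Equivalence of norms and Eq. (2) give

$$c\sqrt{C(\rho)}\ \le\ \Delta(\rho)\ \le\ \sqrt{C(\rho)\ln2}, \tag{3}$$

where $c>0$ depends only on the sensor. For the reference sensor, Eq. (3) holds with $C(\rho_{\rm sym})$ in place of $C(\rho)$.

## III. Discussion

The coherence that the reference sensor can use is precisely the part that survives exchange of the recombining radicals. Chemically formed pairs are usually mixtures of singlet and triplet states [3]. Together with an uncorrelated third radical these commute with $F_{AB}$, so the criterion proposed in Ref. [9] is correct for them. For generic couplings it is correct for every state.

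The results have three limitations. We have not estimated the constant $c$, so a nonzero signal may be too small for an organism to use. Equation (2) is sharp over unital sensors as a class, and the reference sensor need not approach it. Finally, spin-independent decay matters, because unequal singlet and triplet rates allow sensing from a maximally mixed state [3].

## IV. Methods

### A. The yield operator

Each environment operator $\sigma_x^{\mathcal E_\alpha}$ is conserved during its collision. A collision is therefore a uniform mixture of evolutions under

$$H_\epsilon=\mu\sum_{\alpha<\beta}F_{\alpha\beta}+\sum_\alpha(\mathbf u+\epsilon_\alpha g\hat z)\cdot\mathbf S^\alpha,\qquad \epsilon\in\{0,1\}^3,$$

where $\mu=-1$, $g=-2J_{se}=-\pi$ and $\mathbf u=b\mathbf n$. Put

$$\mathcal L_\epsilon=i[H_\epsilon,\cdot\,],\qquad \mathcal U_\epsilon=e^{\tau_{se}\mathcal L_\epsilon},\qquad \Phi=\tfrac18\sum_\epsilon\mathcal U_\epsilon e^{\tau_{ee}\mathcal L_{000}},$$

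and $p=e^{-k\tau_{se}}$, $q=e^{-k(\tau_{se}+\tau_{ee})}$.

Write $\varphi_\rho=\operatorname{tr}[\rho M(\mathbf n)]$. Integration by parts gives $M-P=\int_0^\infty e^{-kt}\partial_t\Lambda_{t,\mathbf n}^\dagger(P)\,dt$. The waiting periods contribute nothing to this integral, since $[H_{000},P]=0$. Summing over collisions gives

$$M-P=(1-q\Phi)^{-1}N,\qquad N=\frac18\sum_\epsilon(1-p\,\mathcal U_\epsilon)R_\epsilon, \tag{4}$$

$$R_\epsilon=\frac{\mathcal L_\epsilon}{k-\mathcal L_\epsilon}P=\sum_{j,l}w(\omega_{jl})\,\Pi_jP\Pi_l,\qquad w(\omega)=\frac{i\omega}{k-i\omega}.$$

Here $\Pi_j$ and $\omega_{jl}$ are the spectral projectors and transition frequencies of $H_\epsilon$. Only $\epsilon_A\ne\epsilon_B$ gives $R_\epsilon\ne0$.

The operator $M$ commutes with $F_{AB}$, so $\varphi_\rho=\varphi_{\rho_{\rm sym}}$. This proves the "if" part of the second statement of Theorem 1.

The model is covariant under rotations about $z$, so we take $\mathbf n=(\sqrt{1-x^2},0,x)$. Define

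$$\mathbf v=\mathbf u+g\hat z,\qquad r^2=\mathbf v\cdot\mathbf v=b^2+g^2+2bgx .$$

All frequencies and projectors are algebraic functions of $x$, which we continue to complex values.

### B. Supporting results on a single collision

For $H_{100}$, set $\boldsymbol\sigma=\boldsymbol\sigma^A$, $\mathbf L=\mathbf S^B+\mathbf S^C$ and $V=\boldsymbol\sigma\cdot\mathbf L=F_{AB}+F_{AC}-1$. On the singlet sector of $BC$, the energies are $\pm r/2$. On the six-dimensional triplet sector, $H_{100}=2\mu+h$, where

$$h=\tfrac12\mathbf v\cdot\boldsymbol\sigma+\mathbf u\cdot\mathbf L+\mu V,\qquad V^2+V-2=0 .$$

Likewise $H_{011}$ has singlet energies $\pm b/2$ and triplet block $2\mu+h'$, where $h'$ is $h$ with $\mathbf u$ and $\mathbf v$ interchanged. Both $h$ and $h'$ are traceless, and their characteristic polynomials have coefficients polynomial in $x$. The energies of $H_{000}$ are rational, and those of $H_{111}$ lie in $\mathbb Q+\mathbb Qr$. The remaining $H_\epsilon$ follow by permutation.

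The triplet block of $P$ is $(1-V)/4$. Its singlet-to-triplet block is

$$-\tfrac14\sum_{a=x,y,z}\sigma_a\otimes|a\rangle\langle S|,\qquad |a\rangle=\tfrac12(\sigma_a^B-\sigma_a^C)|S\rangle, \tag{5}$$

where $|S\rangle$ is the singlet of $BC$.

We take matrix elements in an eigenbasis and its dual basis. The matrices $\Pi_j$, $P$ and $V$ are symmetric in the computational basis, so the zeros of $P_{jl}$ and $V_{jl}$ are symmetric in $j,l$.

An ordered pair of distinct levels is *active* if at least one is a triplet level. An eigenbasis is *connected* if its triplet levels can be numbered so that:

- **(a)** every singlet-triplet element of $P$ is nonzero;
- **(b)** $V_{jl}\ne0$ for $j\ne l$, except possibly within $\{1,3\}$, $\{2,4\}$ and $\{5,6\}$;
- **(c)** $V_{11}\ne V_{33}$ and $V_{22}\ne V_{44}$;
- **(d)** either $V_{56}\ne0$, or $V_{55},V_{66}\notin\{1,-2\}$.

The same definitions apply to $H_{010}$ with $A$ and $B$ interchanged. For functions, "nonzero" means not identically zero. The following four lemmas are proved in the Appendix.

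**Lemma 1.** *Work over a field of characteristic zero, with connected eigenbases for $H_{100}$ and $H_{010}$. If $X$ is traceless and $\operatorname{tr}[X\Pi_jP\Pi_l]=0$ for all active pairs of both, then $X=0$.*

A rotation about $y$, complex if necessary, brings the fields to the form

$$\mathbf v=r\hat z,\qquad u_z=\frac{r^2-\kappa}{2r},\qquad u_x^2=b^2-u_z^2,\qquad \kappa=g^2-b^2. \tag{6}$$

**Lemma 2.** *Give $\kappa$ any fixed complex value in Eq. (6), and let $\eta=\sqrt{\mu r}\to\infty$. The eigenvalues of $h$ are*

$$E_{1,3}=\frac r2\pm\eta+O(1),\qquad E_{2,4}=-\frac r2\pm i\eta+O(1),\qquad E_{5,6}=\pm\frac r2+\frac\mu4+O(\eta^{-1}).$$

*Those of $h'$ are*

$$r\pm\frac{\eta}{\sqrt2}+O(1),\qquad -r\pm\frac{i\eta}{\sqrt2}+O(1),\qquad \pm\frac i2\sqrt{5\mu^2-b^2}+o(1).$$

*The eigenbasis of $H_{100}$, as a function of $r$, is connected.*

**Lemma 3.** *For the reference sensor, the characteristic polynomials of $h$ and $h'$ are irreducible over $\mathbb C(x)$. Let $\omega$ be the frequency of an active pair of $H_{100}$. Then $\omega-\omega'$ is nonconstant whenever $\omega'$ is zero, belongs to another ordered pair of $H_{100}$, or belongs to an $H_\epsilon$ with $\sum_\alpha\epsilon_\alpha\ne1$.*

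**Lemma 4.** *In the laboratory frame, the spectral projectors of $H_{100}$ and $H_{011}$ are power series in $1/g$ with coefficients algebraic over $\mathbb Q(x)$. Their frequencies are integer multiples of $g$ plus such series, whose constant terms are real for $-1<x<1$. As $g\to\infty$, no active frequency of $H_{100}$ tends identically to zero, and its limiting eigenbasis is connected.*

We also use a classical fact: exponentials of algebraic functions with pairwise nonconstant differences are linearly independent over the algebraic functions. To see this, divide a shortest relation by its first term and differentiate. Minimality makes the exponential of some nonconstant algebraic function algebraic. This is impossible near a pole of that function.

### C. Proof of Theorem 1

Suppose that $X\ne0$ is traceless, commutes with $F_{AB}$, and has $\operatorname{tr}[X(M-P)]=\gamma$ constant on an arc. It suffices to derive a contradiction.

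Here $q=p^2$. We construct a non-Archimedean absolute value in which $p$ is small, so that the first collision dominates Eq. (4).

*Step 1: separating the phases.* Let $\mathbb K$ be a finite Galois extension of $\mathbb C(x)$ containing all the energies, eigenvector entries and entries of the spin rotation leading to Eq. (6). Realise it as a field of germs at a generic point of the arc.

Let $\langle\omega\rangle$ be the average of the Galois conjugates of $\omega$. By irreducibility and tracelessness, the eigenvalues of $h$ and $h'$ have average zero. So does $r$. Hence $\langle\omega\rangle$ is rational for every frequency.

The functions $\omega-\langle\omega\rangle$ generate a free abelian group $\Gamma$. Its elements have average zero, so it contains no nonzero constant. By independence of exponentials, the finite sums $\sum_{f\in\Gamma}a_fe^{if}$ with $a_f\in\mathbb K$ form a Laurent polynomial ring. The entries of $N$ and $\Phi$ lie in this ring.

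*Step 2: choosing an absolute value.* The Lindemann–Weierstrass theorem states that exponentials of $\mathbb Q$-linearly independent algebraic numbers are algebraically independent [15]. Thus $p=e^{-k}$ is transcendental over the algebraic closure $\mathbb F$ of $\mathbb Q(e^i)$.

Give $\mathbb F(p)$ the non-Archimedean absolute value that is trivial on $\mathbb F$ and has $|p|=1/2$. Such absolute values extend to algebraic extensions [16]. They also extend to polynomial rings, and hence to their fraction fields, by the *Gauss norm*, the largest absolute value of a coefficient. We can therefore extend $|\cdot|$ to $\mathbb C$. Every $e^{i\langle\omega\rangle}$ lies in $\mathbb F$ and has absolute value one.

We do not know the resulting value of $|g|$, so we treat both possibilities.

- If $|g|\le1$, use the Gauss norm in $r^2$ on $\mathbb C(x)=\mathbb C(r^2)$, and rotate all three spins to the frame (6).
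- If $|g|>1$, use the Gauss norm in $x$, and keep the laboratory frame.

Extend $|\cdot|$ to $\mathbb K$, and then to the fraction field of the Laurent ring by the Gauss norm. Call $a\in\mathbb K$ *integral* if $|a|\le1$, and a *unit* if $|a|=1$. *Reduction* means taking integral elements modulo those with $|a|<1$. The resulting field has characteristic zero.

*Step 3: reduction preserves the structure of a collision.* We claim that:

1. all spectral projectors, and all weights $w(\omega)$ in the nonzero $R_\epsilon$, are integral;
2. the weights of active pairs are units;
3. the reduced eigenbasis of $H_{100}$ is connected.

In both cases $\mathbf u/b$ and $\mathbf v/r$ are integral. This deals with the projectors of $H_{000}$, $H_{111}$ and the singlet sectors.

Suppose $|g|\le1$. The Hamiltonians in the frame (6) are integral. They reduce to the same family, with parameters $\bar\kappa$ and $\bar r$, where $\bar r$ is transcendental over $\overline{\mathbb Q}(\bar\kappa)$. The field $\overline{\mathbb Q}(\bar\kappa)$ embeds in $\mathbb C$, so Lemma 2 applies to the reduced family. It gives connectedness. It also shows that the gaps within each triplet block are units, so the projectors $\prod_{l\ne j}(h-E_l)/(E_j-E_l)$ are integral, and likewise for $h'$.

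By the same lemma, the reduced active frequencies are unbounded or tend to $\pm9\mu/4$. No reduced frequency equals $-ik$, because the only nonzero purely imaginary limits are $\pm i\sqrt{5-b^2}$. This proves the claims about the weights.

Suppose $|g|>1$. The absolute value is trivial on functions algebraic over $\mathbb Q(x)$. The series in Lemma 4 therefore converge in the completion of a finite extension of $\mathbb K$, and reduce to their constant terms. If $|\omega|>1$, then $w(\omega)$ is a unit. Otherwise $\omega$ reduces to a real function, so $k-i\omega$ is a unit. Lemma 4 now gives all three claims.

*Step 4: extracting the first collision.* In the chosen frame, divide $X$ and $\gamma$ by an entry of $X$ of largest absolute value. Then $\gamma\in\mathbb K$, and $X$ has a nonzero traceless reduction $\bar X$.

Let $\|\cdot\|$ be the largest absolute value of a matrix entry. Step 3 gives $\|\Phi\|,\|N\|\le1$. Equation (4) and the ultrametric inequality give $\|M-P\|\le1$, and then

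$$\bigl|\gamma-\operatorname{tr}[XN]\bigr|=\bigl|p^2\operatorname{tr}[X\Phi(M-P)]\bigr|\le|p|^2. \tag{7}$$

Fix an active pair $(j,l)$ of $H_{100}$, with frequency $\omega$. By Lemma 3, the monomial $e^{i(\omega-\langle\omega\rangle)}$ arises in $N$ only from this pair and its counterpart in $H_{010}$. The two contribute equally to $\operatorname{tr}[XN]$, since $X$ commutes with $F_{AB}$. The coefficient of this monomial in $\gamma-\operatorname{tr}[XN]$ is therefore

$$\frac p4\,e^{i\langle\omega\rangle}\,w(\omega)\operatorname{tr}[X\Pi_jP\Pi_l].$$

Equation (7) bounds every coefficient, so $|\operatorname{tr}[X\Pi_jP\Pi_l]|\le|p|<1$. All these traces vanish on reduction, as do their counterparts for $H_{010}$. Lemma 1 gives $\bar X=0$, a contradiction. $\square$

### D. Proof of Theorem 2

We first construct one sensor with the required property. Start from the reference sensor and replace the coupling $g$ of radical $B$ by a nearby $g_B$, with $\xi=(g_B/g)^{1/4}$ irrational.

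Choose a real interval of $x$ on which distinct levels of each unperturbed $H_\epsilon$ stay apart. Each of the finitely many nonconstant differences in Lemma 3 takes two distinct values there. By continuity, it remains nonconstant for $g_B$ close enough to $g$. The same holds for $H_{010}$. Since $R_{001}=0$, it remains only to separate the frequencies of $H_{100}$ from those of $H_{010}$.

By Lemmas 2 and 3, each active frequency of $H_{100}$ has a Galois conjugate whose coefficient of $\eta$ is a nonzero element of $\mathbb Z[i]$: send one of its triplet indices to 1. For every frequency of $H_{010}$, that coefficient lies in $\xi\mathbb Z[i]$. The two frequencies therefore cannot differ by a constant.

Now let $\tau_{ee}\to\infty$, so that $M-P\to N$. Suppose $X$ is traceless and $\operatorname{tr}[XN]$ is constant. Independence of exponentials gives $\operatorname{tr}[X\Pi_jP\Pi_l]=0$ for the active pairs of $H_{100}$ and $H_{010}$ separately. Lemmas 2 and 1 give $X=0$.

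Consequently there are directions $\mathbf n_0,\dots,\mathbf n_{63}$ for which the differences $N(\mathbf n_i)-N(\mathbf n_0)$ form a basis of the traceless Hermitian matrices. The same holds for $M(\mathbf n_i)-M(\mathbf n_0)$ at large finite $\tau_{ee}$.

The determinant of these 63 vectors is real analytic on the connected parameter space, because the sum over collisions converges locally uniformly for $k>0$, also in a complex neighbourhood. It is not identically zero, so its zero set is closed and has measure zero. Outside that set, only $\mathbb 1/8$ can be blind. That state is blind by unitality. $\square$

### E. Proof of Theorem 3

Unitality and trace preservation give $0\le M\le\mathbb 1$ and $\operatorname{tr}M=d/4$. Let $\lambda_+$ and $\lambda_-$ be the sums of the largest and smallest $d/4$ eigenvalues of $\rho$. Then $\lambda_-\le\varphi_\rho\le\lambda_+$, so $\Delta\le\delta:=\lambda_+-\lambda_-$.

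Put $\lambda_0=1-\lambda_+-\lambda_-$. Averaging the eigenvalues within the top quarter, middle half and bottom quarter cannot lower the entropy. Hence

$$C(\rho)\ge2-S(\lambda_+,\lambda_0/2,\lambda_0/2,\lambda_-).$$

The distribution on the right describes two bits, each with probabilities $(1\pm\delta)/2$. Subadditivity bounds its entropy by $2h_2((1+\delta)/2)$, which proves the first inequality. The second is Pinsker's inequality.

For sharpness, take $\rho=\rho_a\otimes\rho_a\otimes\mathbb 1/2$ with $\rho_a=(1+a\sigma_z)/2$. Its coherence is $2-2h_2((1+a)/2)$. Let the spins precess freely in the field, and at time $\pi/b$ apply a fixed unitary that sends $|{\uparrow\uparrow}\rangle$ to the singlet of $AB$.

For fields along $z$ and $x$, the singlet probabilities agree before this time. Afterwards they are $(1+a)^2/4$ and $(1-a)^2/4$. Thus $ae^{-\pi k/b}\le\Delta\le a$, and the bound is approached as $k/b\to0$. $\square$

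## Appendix: Proofs of the supporting lemmas

### 1. Proof of Lemma 1

The hypothesis reads $X_{lj}P_{jl}=0$. By (a), $X$ has no singlet-triplet blocks for either $BC$ or $AC$. It therefore commutes with all permutations of the radicals, and hence with $V$.

In the triplet sector of $H_{100}$ we have $X_{lj}V_{jl}=0$ for $j\ne l$. By (b), $X$ is block diagonal on $\{1,3\}$, $\{2,4\}$ and $\{5,6\}$. Each block commutes with the corresponding diagonal block of $V$.

If $V_{13}\ne0$, the first block of $X$ is diagonal by hypothesis. If $V_{13}=0$, it is diagonal by (c). The second block is diagonal for the same reasons. Now $[X,V]=0$ and (b) give $X_{11}=X_{22}=X_{33}=X_{44}=:\alpha$.

Thus $Y=X-\alpha$, restricted to the triplet sector, is supported on $\{5,6\}$ and commutes with $V$. If $V_{56}\ne0$, then $Y$ is diagonal, and $V_{51},V_{61}\ne0$ force $Y=0$. Otherwise let $W=\operatorname{diag}(V_{55},V_{66})$. We have $YV=VY=YW=WY$, so

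$$Y(W^2+W-2)=Y(V^2+V-2)=0 .$$

Condition (d) again gives $Y=0$.

So $X=\alpha$ on the triplet sector of $BC$, and by symmetry on that of $AC$. These two six-dimensional spaces meet in the four-dimensional symmetric subspace, so they span the whole space. Since $X$ is traceless, $X=0$. $\square$

### 2. Proof of Lemma 2

*Spectrum of $h$.* The operators $\ell_\pm=(L_z\pm iL_x)/2$ raise and lower $L_y$. We have

$$\mathbf u\cdot\mathbf L=(u_z+iu_x)\ell_-+(u_z-iu_x)\ell_+,$$

$$V=(\sigma_z+i\sigma_x)\ell_-+(\sigma_z-i\sigma_x)\ell_++\sigma_yL_y .$$

The two signs of $u_x$ are related by a rotation. Choose the one with $u_z+iu_x=r+O(1/r)$, so that $u_z-iu_x=O(1/r)$. Conjugation by $(\eta/\mu)^{L_y}$ gives

$$h\to\frac r2\sigma_z+\eta\,[\ell_-+(\sigma_z-i\sigma_x)\ell_+]+\mu\sigma_yL_y+O(\eta^{-1}),$$

$$\mu V\to\eta\,(\sigma_z-i\sigma_x)\ell_++O(1). \tag{A1}$$

Eliminating the off-diagonal blocks by a Schur complement leaves, for $\sigma_z=s=\pm1$,

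$$\frac{sr}2+\eta(\ell_-+s\ell_+)-s\mu\ell_+^2+O(\eta^{-1}).$$

The operators $\ell_-+\ell_+=L_z$ and $\ell_--\ell_+=-iL_x$ have simple spectra. The conjugated projectors are therefore analytic in $1/\eta$ [17]. The eigenvectors tend to $|{\uparrow}\rangle|m\rangle_z$ and $|{\downarrow}\rangle|m\rangle_x$, with $m=0,\pm1$. For $m=0$, the expectation of $-s\mu\ell_+^2$ is $\mu/4$ in both blocks. This gives the stated eigenvalues.

*Connectedness.* After the conjugation, the leading part of Eq. (5) is proportional to

$$(\sigma_z-i\sigma_x)\otimes(|z\rangle+i|x\rangle)\langle S| .$$

All four entries of the first factor are nonzero. The vector $|z\rangle+i|x\rangle$ overlaps every eigenvector of $L_z$ and of $L_x$. This proves (a).

By Eq. (A1), within each block $V$ connects $m=0$ to $m=\pm1$, and its leading diagonal is proportional to $m$. Between the blocks, its leading elements are proportional to

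$${}_z\langle m|L_z+iL_x|m'\rangle_x=(m+im')\,{}_z\langle m|m'\rangle_x .$$

These vanish only for $m=m'=0$. This proves (b) and (c).

The expansions are uniform for $\mu$ in a small complex disc about $-1$, so they may be differentiated in $\mu$ at fixed $r$. The Hellmann–Feynman formula gives $V_{55},V_{66}\to1/4$, which proves (d).

*Spectrum of $h'$.* Put $\beta=u_z/2=r/4+O(1/r)$ and

$$D_\pm=(E\mp r)^2-b^2/4-\mu^2\mp2\mu\beta .$$

These are the determinants of the $L_z=\pm1$ blocks of $E-h'$. In $h'$, those blocks couple to $L_z=0$ only through $|1,{\downarrow}\rangle\leftrightarrow|0,{\uparrow}\rangle$ and $|{-1},{\uparrow}\rangle\leftrightarrow|0,{\downarrow}\rangle$, each with amplitude $\sqrt2\mu$. Eliminating them gives

$$\begin{aligned}\det(E-h')={}&(E^2-b^2/4)D_+D_--2\mu^2\sum_\pm(E\mp\beta)(E-\mu\pm r\pm\beta)D_\pm\\&+4\mu^4[(E-\mu)^2-(r+\beta)^2].\end{aligned}$$

For bounded $E$, this is $r^4[E^2-b^2/4+5\mu^2/4+o(1)]$. For $E=\pm r+y\eta$ with $y$ bounded, it is $4r^4\eta^2[y^2\mp\frac12+O(\eta^{-1})]$. These expressions locate all six roots. $\square$

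### 3. Proof of Lemma 3

*Two excluded identities.* We first show that $E_5+E_6$ and $E_5-E_6-r$ are nonconstant. Otherwise Lemma 2 would give $E_5+E_6=\mu/2$ or $E_5-E_6=r$ identically. By continuation, the same relation would hold for some pair of eigenvalues at $x=1$.

At that point $r=\pm2\nu$ with $\nu=(b+g)/2$, and $h=\nu\sigma_z+bL_z+\mu V$. Its eigenvalues are

$$\mu\pm(b+\nu),\qquad \frac{b-\mu}2\pm Q_-,\qquad -\frac{b+\mu}2\pm Q_+,$$

where $Q_\pm^2=(\nu-(b\pm\mu)/2)^2+2\mu^2$. The number $\nu$ is transcendental, and the radicands are distinct irreducible quadratics in $\nu$. Hence $1,\nu,Q_+,Q_-$ are linearly independent over $\mathbb Q$.

The only rational sums of two eigenvalues are therefore $2\mu$ and $-\mu\pm b$, and none equals $\mu/2$. The only differences in $\mathbb Q+\mathbb Q\nu$ are $\pm2(b+\nu)$, and neither equals $\pm2\nu$. Both identities are excluded.

*Irreducibility.* A circuit around $x=\infty$ sends $\eta\to i\eta$ and $r\to-r$. It permutes the eigenvalues of $h$ as $(1\,2\,3\,4)(5\,6)$. If the characteristic polynomial factorised, $E_5+E_6$ would be a bounded polynomial in $x$, and hence constant. We have just excluded this.

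The four unbounded eigenvalues of $h'$ also form one cycle. A factor containing only bounded roots would have bounded polynomial coefficients, and hence constant roots. By Lemma 2 these roots would be nonreal, whereas $h'$ is Hermitian for $-1<x<1$.

*Frequencies of $H_{100}$.* If $\omega-\omega'$ were constant, we would have a nontrivial integer relation

$$\sum_{j=1}^6n_jE_j+n_0\frac r2=\text{const},\qquad \sum_{j=0}^6|n_j|\le4,\qquad \Bigl|\sum_{j=1}^6n_j\Bigr|\le2 .$$

The coefficient of $\eta$ gives $n_1=n_3$ and $n_2=n_4$. Add the relation to its image under $\eta\to i\eta$, and use $\sum_jE_j=0$. The result is

$$(n_5+n_6-n_1-n_2)(E_5+E_6)=\text{const}.$$

Hence $n_5+n_6=n_1+n_2$, and $\sum_{j=1}^6n_j=3(n_1+n_2)$. This multiple of three must vanish, so $n_2=-n_1$ and $n_6=-n_5$.

If $n_1\ne0$, the relation says that $E_1+E_3-E_2-E_4$ is constant, although it grows as $2r$. If $n_1=0$, a nontrivial relation makes $E_5-E_6-r$ constant. Both are impossible.

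*Other frequencies.* By irreducibility, a Galois automorphism sends one triplet index of $\omega$ to 1. The coefficient of $\eta$ in the image of $\omega$ is then a nonzero element of $\mathbb Z[i]$. The frequencies with $\sum_\alpha\epsilon_\alpha\ne1$ are permuted among themselves, and their coefficients of $\eta$ lie in $\mathbb Z[i]/\sqrt2$. Since $\sqrt2\notin\mathbb Q(i)$, the difference is nonconstant. $\square$

### 4. Proof of Lemma 4

The leading terms of $h$ and $h'$ are $g\sigma_z/2$ and $gL_z$. Their first-order blocks are, respectively,

$$\tfrac12su_z+(\mathbf u+s\mu\hat z)\cdot\mathbf L\quad(s=\pm1),\qquad mu_z+(\tfrac12\mathbf u+m\mu\hat z)\cdot\boldsymbol\sigma\quad(m=0,\pm1).$$

Each is Hermitian with simple spectrum for $-1<x<1$. Degenerate perturbation theory [17] gives the stated series.

The singlet energies of $H_{100}$ are $s(g+u_z)/2+O(1/g)$. Let $\Omega_s$ be the length of $\mathbf u+s\mu\hat z$. The bounded active frequencies tend to $(m-m')\Omega_s$ with $m\ne m'$, or to $\pm(2\mu+m\Omega_s)$. None vanishes identically.

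It suffices to check connectedness at $x=0$. The two vectors $\mathbf u+s\mu\hat z$ then lie along axes at angles $\pm\theta$ to $z$, where $\tan\theta=b$ and $0<\theta<\pi/4$. For the axis at angle $\theta$, the left and right spin-1 eigenvectors have Cartesian components

$$f=(\sin\theta,0,\cos\theta),\qquad f=(\cos\theta,\pm i,-\sin\theta).$$

For all of them, $f_z\ne0$ and $f_x\pm if_y\ne0$, and the same holds at angle $-\theta$. Equation (5) gives (a).

Assign the labels $1,3,5$ to $s=+1$ and $2,4,6$ to $s=-1$, with $5$ and $6$ the states with $m=0$. Within a block, $V=sL_z$. It connects $m=0$ to $m=\pm1$, and its diagonal entries are proportional to $m\cos\theta$. This gives (c) and the part of (b) within each block.

Between the blocks, $V$ acts as $L_x-iL_y$. Its element between $f$ and $f'$ is proportional to

$$(f_x-if_y)f'_z-f_z(f'_x-if'_y).$$

This vanishes only if the ratio $(f_x-if_y)/f_z$ agrees for the two vectors. For one axis the three ratios are $\tan\theta$, $\tan(\theta/2)$ and $-\cot(\theta/2)$. For the other they are the negatives of these. The two sets are disjoint, because

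$$0<\tan(\theta/2)<\tan\theta<1<\cot(\theta/2).$$

All nine elements are therefore nonzero, which completes (b) and gives (d). $\square$
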